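\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{coro}[theor]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Sharp bilinear Sobolev-Poincar\'e inequalities]{Sharp bilinear Sobolev-Poincar\'e inequalities for weights and measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the weighted bilinear Poincar\'e inequality of Bernicot, Maldonado, Moen and Naibo at the critical Sobolev exponent and for all $1\le p_1,p_2\le\infty$. No hypothesis is made on the time derivative of the approximation of the identity, and both the order of decay of its kernel and the power of the weight constant are optimal. The main tool is a representation formula in which the two factors and their gradients are integrated over sets of bounded overlap. It also yields estimates for arbitrary measures. For Muckenhoupt weights we characterize the admissible measures for every $0<q<\infty$.
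\end{abstract}

\maketitle

\section{Introduction}

A Leibniz-type rule bounds a product $fg$ by terms in which only one factor is differentiated. In Sobolev spaces the model is the Kato-Ponce inequality \cite{KP}. The rules studied here are local: they bound the oscillation of $fg$ on a set $E\subset\rn$ by
\[
N(E):=\|v_1\nabla f\|_{L^{p_1}(E)}\|v_2\,g\|_{L^{p_2}(E)}+\|v_1f\|_{L^{p_1}(E)}\|v_2\nabla g\|_{L^{p_2}(E)}.
\]
The weights $v_1,v_2$ enter as multipliers, so that $p_i=\infty$ makes sense. We always write $\frac1p:=\frac1{p_1}+\frac1{p_2}$ and $f_E:=\frac1{|E|}\int_Ef$. Following \cite{LOPTT,Moen}, the pair $(v_1,v_2)$ belongs to the class $A_{(p_1,p_2),q}$ if, with $w:=(v_1v_2)^q$,
\[
[v]:=\sup_{Q\text{ cube}}\;w_Q\prod_{i=1}^2\Big(|Q|^{-1/p_i'}\|v_i^{-1}\|_{L^{p_i'}(Q)}\Big)^q<\infty .
\]
For such pairs, with $1<p_1,p_2<\infty$ and $\frac1q=\frac1p-\frac1n>0$, Maldonado, Moen and Naibo \cite{MMN} proved that
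\begin{equation}\label{mmn}
\|v_1v_2\,(fg-f_Bg_B)\|_{L^q(B)}\le C\,N(B)
\end{equation}
on every ball $B$; see \cite{MN} for higher-order versions. They also allowed an unrelated weight on the left, under a condition with power bumps. The individual weights $v_i^{p_i}$ need not be locally integrable, so \eqref{mmn} does not reduce to linear inequalities for $f$ and $g$.

Bernicot, Maldonado, Moen and Naibo \cite{BMMN} replaced the averages by an \emph{approximation of the identity} of order $m>0$. By this we mean operators $S_tf(x)=\int K_t(x,y)f(y)\,dy$, $t>0$, such that
\begin{equation}\label{kernel}
\int_{\rn}K_t(x,y)\,dy=1,\qquad |K_t(x,y)|\le t^{-n/m}\,\gamma\big(t^{-1/m}|x-y|\big),
\end{equation}
where $\gamma$ is bounded and nonincreasing and $\int_0^\infty\gamma(s)s^{n-1}ds<\infty$. The exponents are related by
\begin{equation}\label{scaling}
\frac1q=\frac1{p_1}+\frac1{p_2}-\frac{1-\alpha}{n},\qquad 0<q<\infty .
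\end{equation}

\begin{thm}[\cite{BMMN}]\label{thm:old}
Let $1<p_1,p_2<\infty$ and $0<\alpha<\min\{1,\varepsilon\}$, and assume \eqref{scaling}. Suppose that the kernels of both $S_t$ and $t\partial_tS_t$ obey the size bound in \eqref{kernel} with $\gamma(s)=o(s^{-2n-\varepsilon})$. If $[v]<\infty$, then for every ball $B$ of radius $r$
\[
\|v_1v_2\,(fg-S_{r^m}f\,S_{r^m}g)\|_{L^q(B)}\le C\,r^\alpha\sum_{l\ge0}2^{-l(\varepsilon-\alpha)}N(2^{l+1}B).
\]
\end{thm}

The critical case $\alpha=0$ is left out, as pointed out in \cite{BMMN}. Our first result is the sharp form of this theorem.

\begin{theor}\label{thm:main}
Let $1\le p_1,p_2\le\infty$ and $0\le\alpha\le1$, and assume \eqref{scaling}. Let $\{S_t\}$ satisfy \eqref{kernel} with $\gamma(s)\le C_0(1+s)^{-2n-\varepsilon}$ for some $\varepsilon>\alpha-1$. If $[v]<\infty$, then for every ball $B$ of radius $r$
\begin{equation}\label{main}
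\|v_1v_2\,(fg-S_{r^m}f\,S_{r^m}g)\|_{L^q(B)}\le C\,[v]^\beta\,r^\alpha\sum_{l\ge0}2^{-l(1+\varepsilon-\alpha)}N(2^{l+1}B),
\end{equation}
where $C=C(n,p_1,p_2,\alpha,\varepsilon,C_0)$ and
\[
\beta=\frac1q+\frac1{p'}\quad\text{if $\alpha=0$ and $p>1$},\qquad\qquad\beta=\frac1q\quad\text{otherwise}.
\]
For every admissible choice of the parameters, $\beta$ cannot be decreased and the rate $1+\varepsilon-\alpha$ cannot be increased. If $-n<\varepsilon<\alpha-1$, no such estimate holds with summable coefficients.
\end{theor}

Thus the critical order of decay of the kernel is $2n-1+\alpha$. For $1<p_1,p_2<\infty$ and an unspecified constant, the case $\alpha=0$ could be obtained from \eqref{mmn} and the elementary argument of Section \ref{sec:tails}. The rest needs a different method. Indeed, the proofs in \cite{MMN,BMMN} pass through bilinear fractional integrals, whose weighted norms are studied in \cite{Moen,LMS}, and these operators are not of strong type at the critical exponent when $p_1=p_2=1$.

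After some preliminaries in Section \ref{sec:tools}, we prove in Section \ref{sec:poincare} a representation formula that plays the role of a bilinear truncation principle (Theorem \ref{thm:rep}). It gives much more than \eqref{main}. For a locally finite Borel measure $\mu$ and two arbitrary weights, set
\[
\A:=\sup_{Q\text{ cube}}\ \ell(Q)^{1-\alpha-2n}\,\mu(Q)^{1/q}\,\|v_1^{-1}\|_{L^{p_1'}(Q)}\|v_2^{-1}\|_{L^{p_2'}(Q)},
\]
where $\ell(Q)$ is the side length. Put $\gamma_0:=\gamma(0)$ and $\gamma_l:=\gamma(2^{l-1})$ for $l\ge1$.

\begin{theor}\label{thm:measure}
Let $1\le p_1,p_2\le\infty$, $p\le q<\infty$ and $0\le\alpha\le1$, and suppose that $\A<\infty$. Let $\Lambda:=[\mu]_{A_\infty}^{1/p'}$ if $\alpha=0$ and $p>1$, and $\Lambda:=1$ otherwise. Then, for every cube $Q$ of side $2r$ and every approximation of the identity,
\begin{align}
\|fg-f_Qg_Q\|_{L^q(Q,\mu)}&\le C\A\Lambda\,r^\alpha N(Q),\label{local}\\
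\|fg-S_{r^m}f\,S_{r^m}g\|_{L^q(Q,\mu)}&\le C\A\Lambda\,r^\alpha\sum_{l\ge0}2^{l(2n-1+\alpha)}\gamma_l\,N(2^{l+1}Q).\label{nonlocal}
\end{align}
The constant depends only on $n,p_1,p_2,q,\alpha$ and, in \eqref{nonlocal}, on $\gamma$.
\end{theor}

In particular, when $\frac1{p_1}+\frac1{p_2}\ge1$ no bump and no $A_\infty$ condition is needed, even at the critical scaling, and $\mu$ may be singular. For $p_2=\infty$ and $g=v_2=1$, \eqref{local} is a linear inequality of a well-studied kind. We refer to Meyers and Ziemer \cite{MZ} and to \cite{BMOPR} for $p=1$, to \cite{LMPT} for the exponent $\frac1q+\frac1{p'}$, and to Lorist and Wagenaar \cite{LW} for recent two-weight bounds.

Section \ref{sec:sharp} contains the examples that prove optimality. They also show that the factor $\Lambda$ cannot be dropped or replaced by a smaller power of $[\mu]_{A_\infty}$.

In Section \ref{sec:char} we turn to necessary and sufficient conditions, including the range $q<p$. When each weight is a Muckenhoupt weight, the best constant can be computed for every measure. Let $\D_k(Q_0)$ be the family of dyadic subcubes of $Q_0$ of side $2^{-k}\ell(Q_0)$.

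\begin{theor}\label{thm:char}
Let $1\le p_1,p_2<\infty$, $0<q<\infty$ and $\frac1s:=\max\{\frac1q-\frac1p,0\}$. Suppose that $w_i:=v_i^{p_i}\in A_{p_i}$ for $i=1,2$, and let $\mu$ be a locally finite Borel measure. For a cube $Q_0$, the least constant $P(Q_0)$ such that
\[
\|fg-f_{Q_0}g_{Q_0}\|_{L^q(Q_0,\mu)}\le P(Q_0)\,N(Q_0)
\]
for all Lipschitz $f,g$ is comparable to
\[
\B(Q_0):=\sup_{k\ge0}\big\|(b_Q)_{Q\in\D_k(Q_0)}\big\|_{\ell^s},\qquad b_Q:=\frac{\ell(Q)\,\mu(Q)^{1/q}}{w_1(Q)^{1/p_1}\,w_2(Q)^{1/p_2}}.
\]
The comparison constants depend only on $n,p_1,p_2,q$ and the $A_{p_i}$ constants. If $0\le\alpha\le1$ and $\B(Q)\le K\ell(Q)^\alpha$ for all cubes, then \eqref{nonlocal} holds with $\A\Lambda$ replaced by $K$, and with $C$ depending also on the $A_{p_i}$ constants.
\end{theor}

This condition involves one scale at a time. In contrast, the linear trace inequality with $p>1$ requires capacities when $q=p$ and Wolff potentials when $q<p$; see \cite{Maz,COV}. For $q\ge p$ our condition is a bilinear form of the balance condition of Chanillo and Wheeden \cite{CW}, and the unweighted case is close to Maz'ya's multiplicative trace inequalities \cite[Section 1.4]{Maz}.

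Section \ref{sec:campanato} records the resulting Leibniz-type rule in Campanato-Morrey spaces. We work only in $\rn$, and we do not claim that $\A<\infty$ is necessary for general weights. Results quoted from the literature are labeled by letters.

\section{Weights, measures and dyadic cubes}\label{sec:tools}

Cubes are half-open with sides parallel to the axes, and $\D(Q_0):=\bigcup_{k\ge0}\D_k(Q_0)$. Weights are positive and finite almost everywhere, and $0\cdot\infty=0$. The functions $f$ and $g$ are locally Lipschitz, and the integrals defining $S_tf$ and $S_tg$ are assumed to converge absolutely. We take $f,g$ real; the complex case follows by bilinearity.

We use the classical estimates (see \cite[Lemma 7.16]{GT})
\begin{equation}\label{classical}
|h(x)-h_Q|\le C_n\int_Q\frac{|\nabla h(y)|}{|x-y|^{n-1}}\,dy\quad(x\in Q),\qquad \int_Q|h-h_Q|\le C_n\ell(Q)\int_Q|\nabla h|.
\end{equation}
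The unweighted $L^1\times L^1$ version of $N$ is denoted by
\[
T(E):=\int_E|\nabla f|\int_E|g|+\int_E|f|\int_E|\nabla g|.
\]
H\"older's inequality for integrals gives
\begin{equation}\label{holder}
\ell(Q)^{1-2n}\,T(E)\,\mu(Q)^{1/q}\le\A\,\ell(Q)^\alpha N(E),\qquad E\subset Q.
\end{equation}
H\"older's inequality for sums gives, for $p<\infty$,
\begin{equation}\label{overlap}
\Big(\sum_\nu N(E_\nu)^p\Big)^{1/p}\le2M^{1/p}N(Q_0)\qquad\text{whenever }\sum_\nu\chi_{E_\nu}\le M\chi_{Q_0}.
\end{equation}

Let $M_R$ be the maximal operator over the cubes of $\D(R)$. If $d\mu=w\,dx$, we use the Fujii-Wilson constant
\[
[\mu]_{A_\infty}:=\sup_{R\text{ cube}}\frac1{w(R)}\int_RM_Rw\ \ge1.
\]
We set $[\mu]_{A_\infty}:=\infty$ if $\mu$ is not absolutely continuous. The next lemma is standard.

\begin{lemma}\label{lem:oneweight}
Assume \eqref{scaling} and let $d\mu=w\,dx$ with $w=(v_1v_2)^q$. Then $\A=[v]^{1/q}$ and $[\mu]_{A_\infty}\le4[v]$.
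\end{lemma}

\begin{proof}
The identity holds because $1-\alpha-2n+n\big(\frac1q+\frac1{p_1'}+\frac1{p_2'}\big)=0$. Applying H\"older's inequality to $1=w^{1/q}v_1^{-1}v_2^{-1}$, we get
\[
1\le\big((w^{1/2})_Q\big)^{2/q}\prod_{i=1}^2|Q|^{-1/p_i'}\|v_i^{-1}\|_{L^{p_i'}(Q)}.
\]
Hence $w_Q\le[v]\big((w^{1/2})_Q\big)^2$ and $M_Rw\le[v](M_Rw^{1/2})^2$. Finally, $M_R$ has norm at most $2$ on $L^2(R)$.
\end{proof}

\begin{thm}[Dyadic Carleson embedding; see \cite{HP}]\label{thm:carleson}
Suppose that $c_Q\ge0$ and $\sum_{Q\in\D(R)}c_Q\le K\mu(R)$ for all $R\in\D(Q_0)$. Then, for $1<\sigma<\infty$,
\[
\sum_{Q\in\D(Q_0)}c_Q\Big(\frac1{\mu(Q)}\int_Q|h|\,d\mu\Big)^\sigma\le K(\sigma')^\sigma\int_{Q_0}|h|^\sigma d\mu .
\]
\end{thm}

In Section \ref{sec:char} we use basic properties of weights $w_i=v_i^{p_i}\in A_{p_i}$; see \cite[Chapter 7]{Gr}. They are doubling, and by definition
\begin{equation}\label{ap}
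\|v_i^{-1}\|_{L^{p_i'}(Q)}\le C|Q|\,w_i(Q)^{-1/p_i},\quad\text{so that}\quad|h|_Q\le Cw_i(Q)^{-1/p_i}\|v_ih\|_{L^{p_i}(Q)}.
\end{equation}
Since both weights are in $A_\infty$, there is $\eta>0$ such that
\begin{equation}\label{ainfty}
\frac{w_2(E)}{w_2(Q)}\le C\Big(\frac{w_1(E)}{w_1(Q)}\Big)^\eta,\qquad E\subset Q,
\end{equation}
and the same holds with the indices exchanged.

\section{Bilinear Poincar\'e inequalities for general measures}\label{sec:poincare}

In this section we prove Theorem \ref{thm:measure} and inequality \eqref{main}.

\subsection{A representation formula with bounded overlap}
Set $\theta:=2^{-n-1}$ and $\delta:=\theta^2/2$.

\begin{theor}[Representation formula]\label{thm:rep}
Let $f,g$ be Lipschitz on a cube $Q_0$. There are countably many cubes $Q_\nu\in\D(Q_0)$, not necessarily distinct, and measurable sets $E_\nu\subset Q_\nu$ with
\begin{equation}\label{sparse}
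|E_\nu|\ge\delta|Q_\nu|,\qquad\sum_\nu\chi_{E_\nu}\le25,
\end{equation}
such that, for every $x\in Q_0$,
\begin{equation}\label{rep}
|f(x)g(x)-f_{Q_0}g_{Q_0}|\le C_n\sum_\nu\ell(Q_\nu)^{1-2n}\,T(E_\nu)\,\chi_{Q_\nu}(x).
\end{equation}
\end{theor}

The point is that all four integrals in $T$ are taken over $E_\nu$ rather than over $Q_\nu$. We start with a linear lemma. It combines Maz'ya's truncations \cite{Maz} with a stopping time in the style of Lerner's oscillation decomposition \cite{Le}. Related linear constructions appear in \cite{PU} and in \cite[Lemma 3.2]{GYYZ}, where nested cubes are assigned disjoint ranges of values.

\begin{lemma}\label{lem:stop}
Let $h$ be real and Lipschitz on $Q_0$, and let $a\in\mathbb R$ satisfy $|\{h>a\}|\le|Q_0|/2$. There are a family $\mathcal F\subset\D(Q_0)$ and sets $E_Q\subset Q\cap\{h\ne0\}$ with $|E_Q|\ge\delta|Q|$ and $\sum_{Q\in\mathcal F}\chi_{E_Q}\le3$, such that
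\[
h(x)-a\le C_n\sum_{Q\in\mathcal F}\ell(Q)^{1-n}\Big(\int_{E_Q}|\nabla h|\Big)\chi_Q(x),\qquad x\in Q_0.
\]
\end{lemma}

\begin{proof}
We select cubes $Q$ together with levels $t_Q$ satisfying
\begin{equation}\label{half}
|Q\cap\{h>t_Q\}|\le|Q|/2 .
\end{equation}
Begin with $Q_0$ and $t_{Q_0}:=a$. Given a selected cube $Q$, let
\[
\tau_Q:=\min\{\tau\ge t_Q:\ |Q\cap\{h>\tau\}|\le\delta|Q|\}.
\]
The children of $Q$ are the maximal cubes $R\in\D(Q)$ with $|R\cap\{h>\tau_Q\}|>\theta|R|$. We select them and put $t_R:=\tau_Q$. They are proper subcubes, since $\delta<\theta$. They satisfy \eqref{half} by maximality, since $2^n\theta=\frac12$. Their total measure is at most $\delta|Q|/\theta=\theta|Q|/2$.

Let $\lambda_Q:=\tau_Q-t_Q$, and let $\mathcal F$ consist of the selected cubes with $\lambda_Q>0$. We claim that
\begin{equation}\label{telescope}
h(x)-a\le\sum_{Q\in\mathcal F}\lambda_Q\chi_Q(x),\qquad x\in Q_0.
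\end{equation}
The sum telescopes along the chain of selected cubes containing $x$. If the chain ends at $Q$, the sum equals $\tau_Q-a$. In that case $h(x)\le\tau_Q$, because otherwise continuity would place $x$ in a child of $Q$. If the chain is infinite, its cubes shrink to $x$, and by \eqref{half} each of them contains a point where $h\le t_Q$. Thus $h(x)\le\lim t_Q$, and \eqref{telescope} holds again.

For $Q\in\mathcal F$, the minimality of $\tau_Q$ and \eqref{half} give
\begin{equation}\label{twosides}
|Q\cap\{h\ge\tau_Q\}|\ge\delta|Q|,\qquad|Q\cap\{h\le t_Q\}|\ge|Q|/2.
\end{equation}
Hence $u:=\min\{\max\{h,t_Q\},\tau_Q\}$ satisfies $\int_Q|u-u_Q|\ge\delta\lambda_Q|Q|$. By \eqref{classical},
\begin{equation}\label{jump}
\lambda_Q\le C_n\ell(Q)^{1-n}\int_{G_Q}|\nabla h|,\qquad G_Q:=Q\cap\{t_Q<h<\tau_Q\}.
\end{equation}
The sets $G_Q$ are pairwise disjoint, since $t_R\ge\tau_Q$ for selected cubes $R\subsetneq Q$.

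For $Q\ne Q_0$ let $H_Q$ be $Q$ with its children removed; these sets are also pairwise disjoint. Let $H_{Q_0}:=Q_0$, and define
\[
E_Q:=(G_Q\cup H_Q)\cap\{h\ne0\}.
\]
Then $\sum\chi_{E_Q}\le3$. Since $\nabla h=0$ almost everywhere on $\{h=0\}$, we may replace $G_Q$ by $E_Q$ in \eqref{jump}.

It remains to bound $|E_Q|$ from below. If $Q\ne Q_0$, then $\{h>t_Q\}$ and $\{h\le t_Q\}$ both occupy at least a fraction $\theta$ of $Q$. Both therefore meet $H_Q$ in measure at least $\theta|Q|/2\ge\delta|Q|$, and $h$ has no zeros on one of them. If $Q=Q_0\in\mathcal F$, then $h$ has no zeros on one of the two sets in \eqref{twosides}, because $t_Q<\tau_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
We localize the values of $f$ and $g$ simultaneously. Take a smooth $\psi\ge0$, supported in $[\frac12,2]$, with $\sum_{j\in\mathbb Z}\psi(2^{-j}u)=1$ for $u>0$. Put $\varphi_j(u):=u\,\psi(2^{-j}|u|)$ and, for $j,k\in\mathbb Z$,
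\[
h_{jk}:=\varphi_j(f)\varphi_k(g),\qquad A_{jk}:=Q_0\cap\{2^{j-1}<|f|<2^{j+1},\ 2^{k-1}<|g|<2^{k+1}\}.
\]
Then $fg=\sum_{j,k}h_{jk}$, the function $h_{jk}$ vanishes on $Q_0\setminus A_{jk}$, and $\sum\chi_{A_{jk}}\le4$. Moreover,
\[
|\nabla h_{jk}|\le C(2^k|\nabla f|+2^j|\nabla g|)\quad\text{almost everywhere}.
\]
Let $a_{jk}$ be a median of $h_{jk}$ on $Q_0$, chosen to be $0$ whenever $|A_{jk}|\le|Q_0|/2$. At most eight of these numbers are nonzero. Set $c:=\sum a_{jk}$.

Apply Lemma \ref{lem:stop} to $(h_{jk},a_{jk})$ and to $(-h_{jk},-a_{jk})$ for all $j,k$. Enumerate all the resulting pairs $(Q,E_Q)$ as $(Q_\nu,E_\nu)$. A set $E_\nu$ that comes from $(j,k)$ lies in $A_{jk}$, so the total overlap is at most $2\cdot3\cdot4=24$. For the same reason,
\[
2^{j-1}\delta|Q_\nu|\le\int_{E_\nu}|f|,\qquad2^{k-1}\delta|Q_\nu|\le\int_{E_\nu}|g|,
\]
and therefore $\int_{E_\nu}|\nabla h_{jk}|\le C_n|Q_\nu|^{-1}T(E_\nu)$. We conclude that, everywhere on $Q_0$,
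\begin{equation}\label{repc}
|fg-c|\le\sum_{j,k}|h_{jk}-a_{jk}|\le C_n\sum_\nu\ell(Q_\nu)^{1-2n}T(E_\nu)\chi_{Q_\nu}.
\end{equation}

We now replace $c$ by $f_{Q_0}g_{Q_0}$. By \eqref{repc} and the Cauchy-Schwarz inequality for sums,
\[
\int_{Q_0}|fg-c|^{1/2}\le C_n\sum_\nu\big(\ell(Q_\nu)T(E_\nu)\big)^{1/2}\le C_n\big(\ell(Q_0)T(Q_0)\big)^{1/2}.
\]
The integral $\int_{Q_0}|fg-f_{Q_0}g_{Q_0}|^{1/2}$ obeys the same bound. To see this, write
\[
fg-f_{Q_0}g_{Q_0}=(f-f_{Q_0})g+f_{Q_0}(g-g_{Q_0})
\]
and use the Cauchy-Schwarz inequality and \eqref{classical}. It follows that $|c-f_{Q_0}g_{Q_0}|\le C_n\ell(Q_0)^{1-2n}T(Q_0)$. Adding the pair $(Q_0,Q_0)$ to the family completes the proof.
\end{proof}

\subsection{Proof of inequality \eqref{local}}\label{sec:local}
Apply Theorem \ref{thm:rep} on the given cube, which we call $Q_0$. Discard the indices with $\mu(Q_\nu)=0$, and put $N_\nu:=N(E_\nu)$. By \eqref{rep} and \eqref{holder}, it suffices to prove that
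\[
F:=\sum_\nu\ell(Q_\nu)^\alpha N_\nu\,\frac{\chi_{Q_\nu}}{\mu(Q_\nu)^{1/q}}\qquad\text{satisfies}\qquad\|F\|_{L^q(\mu)}\le C\Lambda\,\ell(Q_0)^\alpha N(Q_0).
\]
By \eqref{overlap} we have $\|(N_\nu)\|_{\ell^p}\le CN(Q_0)$.

\subsection*{The case $p\le1$}
Since $p\le\min\{1,q\}$, the functional $\|\cdot\|_{L^q(\mu)}^p$ is subadditive. Hence $\|F\|_{L^q(\mu)}^p\le\ell(Q_0)^{\alpha p}\sum_\nu N_\nu^p$.

\subsection*{The case $p>1$ and $\alpha>0$}
We sum over scales, as in the linear subcritical theory \cite{LW}. By \eqref{sparse}, each cube occurs at most $25/\delta$ times. The part of $F$ with $Q_\nu\in\D_k(Q_0)$ therefore has $L^q(\mu)$ norm at most
\[
C2^{-k\alpha}\ell(Q_0)^\alpha\|(N_\nu)\|_{\ell^q}\le C2^{-k\alpha}\ell(Q_0)^\alpha\|(N_\nu)\|_{\ell^p}.
\]
Minkowski's inequality finishes this case.

\subsection*{The case $p>1$ and $\alpha=0$}
We may assume that $d\mu=w\,dx$ and $[\mu]_{A_\infty}<\infty$. For $R\in\D(Q_0)$, \eqref{sparse} gives
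\[
\sum_{\nu:\,Q_\nu\subset R}\mu(Q_\nu)\le\frac1\delta\sum_{\nu:\,Q_\nu\subset R}\int_{E_\nu}M_Rw\le\frac{25}\delta[\mu]_{A_\infty}\mu(R).
\]
Let $h\ge0$ with $\|h\|_{L^{q'}(\mu)}\le1$, and put $x_\nu:=\mu(Q_\nu)^{-1/q}\int_{Q_\nu}h\,d\mu$. Then $x_\nu\le1$ by H\"older's inequality, and $\sum x_\nu^{q'}\le C[\mu]_{A_\infty}$ by Theorem \ref{thm:carleson}. Since $p'\ge q'$, also $\sum x_\nu^{p'}\le C[\mu]_{A_\infty}$. Thus
\[
\int Fh\,d\mu=\sum_\nu N_\nu x_\nu\le C[\mu]_{A_\infty}^{1/p'}N(Q_0),
\]
and \eqref{local} follows by duality.\qed

\begin{remark}
In the last case, the $A_\infty$ condition can be traded for a bump on $w$ alone. Fix $t>1$, and replace $\mu(Q)$ by $|Q|((w^t)_Q)^{1/t}$ in the definitions of $\A$, $F$ and $x_\nu$. With $\sigma:=(tq)'<q'$, H\"older's inequality and \eqref{sparse} give
\[
x_\nu^{q'}\le\frac1\delta\int_{E_\nu}\Big(M_{Q_0}\big((hw^{1/q'})^\sigma\big)\Big)^{q'/\sigma}.
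\]
So $\|(x_\nu)\|_{\ell^{p'}}\le\|(x_\nu)\|_{\ell^{q'}}\le C_t$ by the maximal theorem, and \eqref{local} holds with $\Lambda=C_t$. Hence the bumps on $v_1$ and $v_2$ required in \cite{MMN} are never needed on Euclidean cubes.
\end{remark}

\begin{remark}
If $fg$ has compact support and $Q_0$ is large, then $c=0$ in \eqref{repc}. For $\alpha=0$ the same proof therefore gives the bilinear Sobolev inequality $\|fg\|_{L^q(\mu)}\le C\A\Lambda\,N(\rn)$.
\end{remark}

\subsection{From averages to approximations of the identity}\label{sec:tails}
The next result uses only one value of $t$. This is why no assumption on $t\partial_tS_t$ is needed.

\begin{prop}\label{prop:transfer}
Let $1\le p_1,p_2\le\infty$, $0<q<\infty$ and $0\le\alpha\le1$. Suppose that $\A\le K$ and that
\begin{equation}\label{hyp}
\|fg-f_Rg_R\|_{L^q(R,\mu)}\le K\ell(R)^\alpha N(R)\qquad\text{for all cubes }R.
\end{equation}
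Then \eqref{nonlocal} holds with $\A\Lambda$ replaced by $K$.
\end{prop}

\begin{proof}
Let $Q$ have side $2r$, let $x\in Q$, and write $S:=S_{r^m}$. Put $R_l:=2^{l+1}Q$, $U_0:=R_0$, and $U_l:=R_l\setminus R_{l-1}$ for $l\ge1$. By \eqref{kernel}, $|K_{r^m}(x,y)|\le r^{-n}\gamma_l$ for $y\in U_l$. Since the kernel has integral one,
\begin{equation}\label{double}
|Sf(x)Sg(x)-f_Qg_Q|\le r^{-2n}\sum_{k,l\ge0}\gamma_k\gamma_l\int_{U_l}\int_{U_k}|f(y)g(z)-f_Qg_Q|\,dz\,dy.
\end{equation}
By symmetry it is enough to treat $k\le l$. With $R:=R_l$, we decompose
\[
f(y)g(z)-f_Qg_Q=f(y)\big(g(z)-g_R\big)+\big(f(y)-f_R\big)g_R+(f_Rg_R-f_Qg_Q).
\]
Integrating the first estimate in \eqref{classical} over the smaller cube $R_k$ gives
\[
\int_{R_k}|g-g_R|\le C2^kr\int_R|\nabla g|.
\]
The second estimate in \eqref{classical} gives
\[
|R_k|\,|g_R|\int_R|f-f_R|\le C2^{(k-l)n}\,2^lr\int_R|\nabla f|\int_R|g|\le C2^kr\,T(R).
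\]
The double integral in \eqref{double} is therefore at most
\[
C2^kr\,T(R_l)+C2^{(k+l)n}r^{2n}|f_{R_l}g_{R_l}-f_Qg_Q|.
\]
Since $\sum_k2^{kn}\gamma_k<\infty$, we obtain
\begin{equation}\label{tail}
\sup_Q|Sf\,Sg-f_Qg_Q|\le C\sum_{l\ge0}\gamma_l\Big(r^{1-2n}T(R_l)+2^{ln}|f_{R_l}g_{R_l}-f_Qg_Q|\Big).
\end{equation}

Multiply \eqref{tail} by $\mu(Q)^{1/q}$. By \eqref{holder} on $R_l$,
\[
\mu(Q)^{1/q}r^{1-2n}T(R_l)\le CK\,2^{l(2n-1+\alpha)}r^\alpha N(R_l).
\]
Applying \eqref{hyp} on $Q$ and on $R_l$, we also get
\begin{align*}
\mu(Q)^{1/q}|f_{R_l}g_{R_l}-f_Qg_Q|&\le C\|fg-f_{R_l}g_{R_l}\|_{L^q(Q,\mu)}+C\|fg-f_Qg_Q\|_{L^q(Q,\mu)}\\
&\le CK2^{l\alpha}r^\alpha N(R_l).
\end{align*}
As $n\le2n-1$, the norm $\|Sf\,Sg-f_Qg_Q\|_{L^q(Q,\mu)}$ is bounded by the required series. By \eqref{hyp} and $\gamma_0>0$, so is $\|fg-f_Qg_Q\|_{L^q(Q,\mu)}$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:measure} and inequality \eqref{main}}
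Since $\Lambda\ge1$, inequality \eqref{nonlocal} follows from \eqref{local} and Proposition \ref{prop:transfer}. This proves Theorem \ref{thm:measure}.

For \eqref{main}, note that \eqref{scaling} implies $q\ge p$. We may take $\gamma(s)=C_0(1+s)^{-2n-\varepsilon}$, which is admissible because $2n+\varepsilon>n$. Then
\[
2^{l(2n-1+\alpha)}\gamma_l\le C2^{-l(1+\varepsilon-\alpha)}.
\]
With $d\mu=(v_1v_2)^qdx$, Lemma \ref{lem:oneweight} gives $\A\Lambda\le C[v]^\beta$. Apply \eqref{nonlocal} to the cube $Q$ of side $2r$ concentric with $B$. We have $B\subset Q\subset2^{l_0}B$ with $l_0=l_0(n)$, and shifting the index of summation yields \eqref{main}.\qed

\section{Optimality}\label{sec:sharp}

The following proposition completes the proof of Theorem \ref{thm:main}. In this section $B$ is the unit ball, $\varepsilon>-n$, and $S:=S_1$, where
\[
K_t(x,y)=c\,t^{-n/m}\big(1+t^{-1/m}|x-y|\big)^{-2n-\varepsilon}
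\]
is normalized to have integral one.

\begin{prop}\label{prop:sharp}
Let $p_1,p_2,q,\alpha$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[(a)]
\item If $\varepsilon>\alpha-1$, then \eqref{main} fails when $\beta$ is replaced by a smaller number.
\item Let $c_l\ge0$. Suppose that for each pair with $[v]<\infty$ there is a constant $C_v$ such that
\[
\|v_1v_2(fg-Sf\,Sg)\|_{L^q(B)}\le C_v\sum_{l\ge0}c_l\,N(2^{l+1}B),\qquad f,g\in C_c^\infty(\rn).
\]
Then for each $\eta>0$ there is $c(\eta)>0$ such that $\sum_{l\ge L}c_l\ge c(\eta)2^{-L(1+\varepsilon-\alpha+2\eta)}$ for all $L\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a nonzero $\phi\ge0$ in $C_c^\infty(\{1<|x|<2\})$. We shall use power weights $v_i=|x|^{a_i}$ with $a_i<n/p_i'$ and $a_1+a_2>-n/q$. For these,
\begin{equation}\label{power}
[v]\le\frac{C}{n+q(a_1+a_2)},
\end{equation}
uniformly when each $a_i$ stays in a compact subset of $(-\infty,n/p_i')$. Indeed, on a cube with $\operatorname{dist}(0,Q)\ge\ell(Q)$ both weights are comparable to constants. Any other cube lies in a ball of radius $C\ell(Q)$ about the origin, where one integrates directly.

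(a) First take $f=g=\phi$ and $v_2=1$. Let $v_1=K\ge1$ on $B$ and $v_1=1$ elsewhere. Then $[v]\le K^q$, and the series in \eqref{main} is finite and independent of $K$. The left side equals $K\|(S\phi)^2\|_{L^q(B)}$. Letting $K\to\infty$ shows that the exponent must be at least $1/q$.

Now let $\alpha=0$ and $p>1$. Then $p_1,p_2>1$, and $n\ge2$ by \eqref{scaling}. We adapt the power-weight example for the linear inequality in \cite{CM}. For small $\eta>0$ let
\[
a_1=1-\frac{n-\eta}{p_1},\qquad a_2=-\frac{n-\eta}{p_2},\qquad f=\min\big\{\tfrac12,(1-|x|^\eta)_+\big\},\qquad g=1.
\]
The function $f$ is Lipschitz. We have $w=|x|^{-n+\eta q/p}$, and \eqref{power} gives $[v]\le C/\eta$. Since $|\nabla f|\le\eta|x|^{-1}\chi_B$ and $\nabla g=0$,
\[
N(2^{l+1}B)\le C\eta^{1-1/p_1}\cdot\eta^{-1/p_2}2^{l\eta}.
\]
So the series in \eqref{main} is at most $C\eta^{1/p'}$. On the other hand, $Sg=1$, and $0\le Sf\le C\eta$ because $f\le\eta\log^+(1/|x|)$. Also $f=\frac12$ on $\{|x|<2^{-1/\eta}\}$, and this set has $w$-measure $c/\eta$. The left side of \eqref{main} is thus at least $c\eta^{-1/q}$. Letting $\eta\to0$ shows that the exponent must be at least $\frac1q+\frac1{p'}$.

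(b) We may assume that $\eta$ is small. Choose
\[
a_1=-\frac nq-\frac n{p_2'}+2\eta<0,\qquad a_2=\frac n{p_2'}-\eta,\qquad f=\phi(2^{-L}\,\cdot),\qquad g=\phi.
\]
Then $[v]<\infty$ by \eqref{power}. For $l<L$ we have $N(2^{l+1}B)=0$. For all $l$, by \eqref{scaling},
\[
N(2^{l+1}B)\le C2^{L(a_1+n/p_1)}=C2^{L(1-\alpha-n+2\eta)}.
\]
On $B$ we have $fg=0$, $Sg\ge c$ and $Sf\ge c2^{-L(n+\varepsilon)}$. The assumed inequality therefore gives
\[
2^{-L(n+\varepsilon)}\le C(\eta)\,2^{L(1-\alpha-n+2\eta)}\sum_{l\ge L}c_l.\qedhere
\]
\end{proof}

In the second example of part (a), $\A\le C\eta^{-1/q}$ and $[\mu]_{A_\infty}\le C/\eta$. In view of Proposition \ref{prop:transfer}, the exponent $1/p'$ in $\Lambda$ is optimal for both \eqref{local} and \eqref{nonlocal}.

\section{A characterization for Muckenhoupt weights}\label{sec:char}

We now prove Theorem \ref{thm:char}. Write $\D_k:=\D_k(Q_0)$, $\ell_k:=2^{-k}\ell(Q_0)$, $\B:=\B(Q_0)$ and $P:=P(Q_0)$. Abbreviate
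\[
\|h\|_{(i)}:=\|v_ih\|_{L^{p_i}(Q_0)},\qquad\|h\|_\mu:=\|h\|_{L^q(Q_0,\mu)}.
\]
Let $V_k$ be the space of functions that are constant on each cube of $\D_k$. For $F,G\in V_k$, put $x_Q:=|F_Q|w_1(Q)^{1/p_1}$ and $y_Q:=|G_Q|w_2(Q)^{1/p_2}$. Then $\|FG\|_\mu=\ell_k^{-1}\|(b_Qx_Qy_Q)_{Q\in\D_k}\|_{\ell^q}$, and H\"older's inequality gives
\begin{equation}\label{onescale}
\|FG\|_\mu\le\ell_k^{-1}\|(b_Q)_{Q\in\D_k}\|_{\ell^s}\,\|F\|_{(1)}\|G\|_{(2)}.
\end{equation}
This constant is attained. Use a single cube if $s=\infty$, and $x_Q=b_Q^{s/p_1}$, $y_Q=b_Q^{s/p_2}$ otherwise.

\subsection{The bound $P\le C\B$}
The key step is a gain when the two factors live on different scales. We claim that there is $0<\kappa<1$ such that
\begin{equation}\label{twoscale}
\|FG\|_\mu\le C\B\,2^{-2\kappa(k-l)}\ell_k^{-1}\|F\|_{(1)}\|G\|_{(2)},\qquad F\in V_k,\ G\in V_l,\ l\le k.
\end{equation}
Let $\bar F\in V_l$ be equal to $\big(w_1(R)^{-1}\int_R|F|^{p_1}w_1\big)^{1/p_1}$ on each $R\in\D_l$, so that $\|\bar F\|_{(1)}=\|F\|_{(1)}$. Put $H:=2^{(k-l)/2}$ and $\Omega:=\{|F|>H\bar F\}$, which is a union of cubes of $\D_k$. For $R\in\D_l$, Chebyshev's inequality gives $w_1(\Omega\cap R)\le H^{-1}w_1(R)$. By \eqref{ainfty}, $w_2(\Omega\cap R)\le CH^{-\eta}w_2(R)$. Since $G$ is constant on $R$, it follows that
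\[
\|G\chi_\Omega\|_{(2)}\le CH^{-\eta/p_2}\|G\|_{(2)}.
\]
Now $|FG|\le H\bar F|G|+|F|\,|G|\chi_\Omega$. Apply \eqref{onescale} at scale $l$ to the first term and at scale $k$ to the second. Since $H\ell_l^{-1}=H^{-1}\ell_k^{-1}$, we get
\[
\|FG\|_\mu\le C\B\,(H^{-1}+H^{-\eta/p_2})\,\ell_k^{-1}\|F\|_{(1)}\|G\|_{(2)},
\]
which is \eqref{twoscale}.

Let $\E_kh:=\sum_{Q\in\D_k}h_Q\chi_Q$, $\Delta_0:=\E_0$, and $\Delta_k:=\E_k-\E_{k-1}$ for $k\ge1$. For Lipschitz $f,g$,
\begin{equation}\label{expansion}
fg-f_{Q_0}g_{Q_0}=\sum_{(k,l)\ne(0,0)}\Delta_kf\,\Delta_lg,
\end{equation}
with absolute and uniform convergence on $Q_0$. Write $X:=\|f\|_{(1)}$, $X':=\|\nabla f\|_{(1)}$, $Y:=\|g\|_{(2)}$ and $Y':=\|\nabla g\|_{(2)}$. By \eqref{ap}, the operators $\E_k$ are uniformly bounded in both norms. By \eqref{classical}, $|\Delta_kh|\le C\ell_k\E_{k-1}|\nabla h|$ for $k\ge1$. Hence, for $k,l\ge1$,
\[
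\ell_k^{-1}\|\Delta_kf\|_{(1)}\le C\min\{X/\ell_k,X'\},\qquad\|\Delta_lg\|_{(2)}\le C\min\{Y,\ell_lY'\}.
\]
Using \eqref{twoscale} and $\min\{X/\ell_k,X'\}\le(X/\ell_k)^\kappa(X')^{1-\kappa}$, we obtain
\begin{align*}
\|\Delta_kf\,\Delta_0g\|_\mu&\le C\B\,2^{-2\kappa k}X'Y,&&k\ge1,\\
\|\Delta_kf\,\Delta_lg\|_\mu&\le C\B\,2^{-\kappa(k-l)}X^\kappa(X')^{1-\kappa}\,\ell_l^{-\kappa}\min\{Y,\ell_lY'\},&&k\ge l\ge1.
\end{align*}
Let $\rho:=\min\{1,q\}$, so that $\|\cdot\|_\mu^\rho$ is subadditive. The sequence $\ell_l^{-\kappa}\min\{Y,\ell_lY'\}$ decays geometrically on both sides of $\ell_l=Y/Y'$, so its $\ell^\rho$ norm is at most $CY^{1-\kappa}(Y')^\kappa$. The terms of \eqref{expansion} with $k\ge l$ therefore contribute at most
\[
C\B\big(X'Y+(X'Y)^{1-\kappa}(XY')^\kappa\big)\le C\B\,N(Q_0).
\]
The terms with $l>k$ are symmetric.

\subsection{The bound $\B\le CP$}
Let $z$ be the center of $Q_0$, and put $u(x):=2(x_1-z_1)/\ell_0$. Test the inequality with $g=1$, first with $f=u$ and then with $f=|u|$. These two functions have averages $0$ and $\frac12$, and $|u|+\big||u|-\frac12\big|\ge\frac12$. Hence $b_{Q_0}\le CP$. By \eqref{ap}, for all Lipschitz $f,g$,
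\begin{equation}\label{nomean}
\|fg\|_\mu\le CP\,N(Q_0)+C\mu(Q_0)^{1/q}|f_{Q_0}g_{Q_0}|\le CP\big(X'Y+XY'+\ell_0^{-1}XY\big).
\end{equation}

For $Q\in\D_k$ choose a smooth $\phi_Q$ with $\chi_Q\le\phi_Q\le\chi_{2Q}$ and $|\nabla\phi_Q|\le C/\ell_k$. Given nonnegative $F,G\in V_k$, set $f:=\sum F_Q\phi_Q\ge F$ and $g:=\sum G_Q\phi_Q\ge G$. The cubes $2Q$ have bounded overlap and the $w_i$ are doubling, so
\[
X+\ell_kX'\le C\|F\|_{(1)},\qquad Y+\ell_kY'\le C\|G\|_{(2)}.
\]
Then \eqref{nomean} yields $\|FG\|_\mu\le CP\ell_k^{-1}\|F\|_{(1)}\|G\|_{(2)}$. Since the constant in \eqref{onescale} is attained, $\B\le CP$.

\subsection{End of the proof of Theorem \ref{thm:char}}
Suppose that $\B(Q)\le K\ell(Q)^\alpha$ for all cubes. Then \eqref{hyp} holds with constant $CK$. By \eqref{ap}, we also have $\A\le C\sup_Q\ell(Q)^{-\alpha}b_Q\le CK$. The last assertion of the theorem now follows from Proposition \ref{prop:transfer}.\qed

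\section{A Leibniz-type rule in weighted Campanato-Morrey spaces}\label{sec:campanato}

For a weight $v$ and $\lambda\ge-1/\sigma$, let
\[
\|h\|_{\mathcal L^{\sigma,\lambda}(v)}:=\sup_B|B|^{-\lambda-1/\sigma}\|vh\|_{L^\sigma(B)}.
\]
The following corollary extends the corresponding rule of \cite{BMMN} to $\alpha=0$, to the endpoint exponents and to weights. The decay it requires of the kernel is lower by one.

\begin{coro}
Under the hypotheses of Theorem \ref{thm:main}, let $\lambda_i\ge-1/p_i$ and $\lambda:=\frac1n+\lambda_1+\lambda_2$. If $1+\varepsilon>n(\lambda+\frac1q)$, then
\[
\sup_B|B|^{-\lambda-1/q}\big\|v_1v_2\big(fg-S_{r(B)^m}f\,S_{r(B)^m}g\big)\big\|_{L^q(B)}\le C[v]^\beta\mathcal N,
\]
where $r(B)$ is the radius of $B$ and
\[
\mathcal N:=\|\nabla f\|_{\mathcal L^{p_1,\lambda_1}(v_1)}\|g\|_{\mathcal L^{p_2,\lambda_2}(v_2)}+\|f\|_{\mathcal L^{p_1,\lambda_1}(v_1)}\|\nabla g\|_{\mathcal L^{p_2,\lambda_2}(v_2)}.
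\]
\end{coro}

\begin{proof}
By \eqref{scaling}, $n(\lambda_1+\lambda_2+\frac1p)=n(\lambda+\frac1q)-\alpha$. Therefore
\[
N(2^{l+1}B)\le C\big(2^lr(B)\big)^{n(\lambda+1/q)-\alpha}\mathcal N.
\]
Insert this in \eqref{main} and sum the geometric series.
\end{proof}

\end{document}
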